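\documentclass[a4paper, 10pt]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\t}{\, | \,}

\begin{document}

\title[Krull monoids with catenary degree $\mathsf D(G)-1$]{Krull monoids with catenary degree $\mathsf D(G)-1$: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Krull monoid $H$ whose class group $G$ is finite of order at least three and which has prime divisors in all classes. Its catenary degree $\mathsf c (H)$ is at most the Davenport constant $\mathsf D (G)$. Geroldinger and Zhong proved, by a long case analysis, that $\mathsf c (H) = \mathsf D (G)-1$ holds precisely for the groups $C_2^{r-1} \oplus C_4$ and $C_2 \oplus C_{2n}$ with $r, n \ge 2$. We give a short proof of their theorem. It rests on one counting lemma, and it quotes only the transfer to zero-sum sequences and the classical facts on the Davenport constant.
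\end{abstract}

\maketitle

\bigskip
\section{Introduction and Main Results} \label{1}
\bigskip

The non-zero elements of the ring of integers of a number field form a Krull monoid with finite class group and with prime divisors in all classes. In any such monoid $H$, the class group $G$ governs how far factorizations into atoms are from being unique. We are concerned with two measures of this failure. The catenary degree $\mathsf c (H)$ is the least $N$ such that one can pass between any two factorizations of an element in steps, each of which exchanges at most $N$ atoms for at most $N$ others. The invariant $\daleth (H)$ is the largest $k \ge 3$ for which some product of two atoms has a factorization of length $k$ but none of length strictly between $2$ and $k$. For $|G| \ge 3$ they are related to the Davenport constant by
\[
\daleth (H) \le \mathsf c (H) \le \mathsf D (G) \,.
\]
Geroldinger, Grynkiewicz, and Schmid \cite{GGS} introduced $\daleth (H)$, showed that it equals $\mathsf c (H)$ under a weak hypothesis on $\mathsf D (G)$, and listed the groups with $\mathsf c (H) \le 4$. Exact values remain scarce; the group $C_4^3$ was settled only recently \cite{GLY}. The groups attaining the upper bound are given by \cite[Theorem 6.4.7]{GHK}.

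\medskip
\noindent
{\bf Theorem A.} {\it Suppose that the Krull monoid $H$ has a finite class group $G$ with $|G| \ge 3$ and has prime divisors in all classes. Then $\mathsf c (H) = \mathsf D (G)$ holds exactly when $G$ is cyclic or an elementary $2$-group.}
\medskip

The next value was treated by Geroldinger and Zhong \cite[Theorem 1.1]{GZ}. The purpose of this note is a short proof of their result.

\medskip
\begin{theorem}[Geroldinger--Zhong] \label{1.1}
Suppose that the Krull monoid $H$ has a finite class group $G$ with $|G| \ge 3$ and has prime divisors in all classes. The following conditions are equivalent{\rm \,:}
\begin{enumerate}
\item[(a)] $\mathsf c (H) = \mathsf D (G)-1$.

\smallskip
\item[(b)] $\daleth (H) = \mathsf D (G)-1$.

\smallskip
\item[(c)] $G \cong C_2^{r-1} \oplus C_4$ with $r \ge 2$, or $G \cong C_2 \oplus C_{2n}$ with $n \ge 2$.
\end{enumerate}
\end{theorem}

The difficulty lies in (b)\,$\Rightarrow$\,(c). Here one has two minimal zero-sum sequences $U$ and $V$ over $G$ such that the second smallest factorization length of $UV$ is $\mathsf D (G)-1$. The proof in \cite{GZ}, which is the only one we are aware of, separates four configurations (Propositions 3.5--3.8 there) and runs through the possible shapes of $U$ and $V$ in each. It also needs a separate study of $C_4 \oplus C_4$, based on the classification of the longest minimal zero-sum sequences over that group.

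Lemma \ref{3.2} and Propositions \ref{3.3} and \ref{3.4} below replace all of this. Say $|V| \le |U|$. The lemma states that a short minimal zero-sum subsequence of $UV$ takes very few terms from $V$. We then construct such a subsequence through an \emph{arbitrarily prescribed} term of $V$. This constrains all terms of $V$ at once and leaves room for only three distinct elements. No classification of extremal sequences is used, and no group needs individual treatment. Theorem A is not used either; it comes out of the same argument. So does the following consequence \cite[Corollary 1.3]{GZ}, in which $\mathcal L (G)$ is the system of sets of lengths associated with $G$.

\medskip
\begin{corollary}[Geroldinger--Zhong] \label{1.2}
If $G'$ is one of the groups in Theorem \ref{1.1}{\rm (c)}, then every abelian group $G$ with $\mathcal L (G) = \mathcal L (G')$ is isomorphic to $G'$.
\end{corollary}

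Several ingredients are taken from earlier work. We follow \cite{GZ} in reducing to $\daleth$, in sorting the pairs $U,V$ by their lengths, and in altering an atom so as to obtain a sequence of length $\mathsf D (G)$, which must have a zero-sum subsequence. Lemma \ref{3.1} is due to \cite{GGS}, and we include a proof only to keep the argument complete. The last step in the proof of Proposition \ref{3.4} is a variant of the multiplicity bound in \cite[Lemma 5.2]{GGS}.

Section \ref{2} fixes the notation and states the quoted results. The combinatorial work is done in Section \ref{3}, and Section \ref{4} deduces the statements above.

\medskip
\section{Preliminaries} \label{2}
\medskip

We use the notation of \cite{GHK}. In particular, $[a,b]$ is an interval of integers, $C_n$ is cyclic of order $n$, and monoids are commutative and cancellative.

\smallskip
\noindent
{\bf Arithmetical concepts.} Let $H$ be a monoid in which every non-unit is a product of atoms. Factorizations are taken up to order and units. We write $\mathsf L (a)$ for the set of lengths of the factorizations of $a \in H$, and we put $\mathcal L (H) = \{\mathsf L (a) \mid a \in H\}$ and
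\[
\daleth (H) = \sup \{ \min (L \setminus \{2\}) \mid 2 \in L \in \mathcal L (H) \} \,, \quad \text{where } \min \emptyset = 0 \,.
\]
The distance of two factorizations is the larger of the two lengths that remain after their common atoms are cancelled. An $N$-chain is a finite sequence of factorizations of one element in which neighbors have distance at most $N$. The catenary degree $\mathsf c (H)$ is the least $N$ such that any two factorizations of any element are joined by an $N$-chain.

\smallskip
\noindent
{\bf Krull monoids and zero-sum sequences.} For Krull monoids and their class groups see \cite[Chapter 2]{GHK}; they enter only through Proposition \ref{2.1}.

Let $G$ be an additive abelian group. A sequence over $G$ is an element $S = g_1 \cdot \ldots \cdot g_l$ of the free abelian monoid with basis $G$, and its subsequences are its divisors. It has length $|S| = l$, sum $\sigma (S) = g_1 + \ldots + g_l$, support $\supp (S) = \{g_1, \ldots, g_l\}$, and negative $-S = (-g_1) \cdot \ldots \cdot (-g_l)$. The trivial sequence is denoted by $1$. The sequences with sum zero form a monoid $\mathcal B (G)$, whose atoms are the minimal zero-sum sequences. We write $\mathcal A (G)$ for its set of atoms and $\mathcal L (G)$, $\daleth (G)$, $\mathsf c (G)$ for its invariants. The Davenport constant $\mathsf D (G)$ is the supremum of the lengths of the atoms.

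A sequence is zero-sum free if no nontrivial subsequence has sum zero. Proper subsequences of atoms are zero-sum free, and if $S$ is zero-sum free, then $(-\sigma (S))S$ is an atom. Let $G \cong C_{n_1} \oplus \ldots \oplus C_{n_r}$ with $1 < n_1 \t \ldots \t n_r = \exp (G)$, and let $\mathsf r_2 (G)$ be the number of even $n_i$. We need three facts.

\begin{enumerate}
\item[{\bf D1.}] No sequence of length at least $\mathsf D (G)$ is zero-sum free.

\smallskip
\item[{\bf D2.}] A zero-sum free sequence has at most $\mathsf r_2 (G)$ terms $g$ with $2g=0$.

\smallskip
\item[{\bf D3.}] $\mathsf D (G) \ge 1 + \sum_{i=1}^r (n_i-1)$, with equality if $G$ is a $p$-group or $r \le 2$.
\end{enumerate}

\noindent
The first follows from the preceding remark. The second holds because these terms are linearly independent in the $\mathbb F_2$-space $\{g \in G \mid 2g=0\}$, which has dimension $\mathsf r_2 (G)$. The third is classical (\cite{Ol}; see also \cite[Theorems 5.5.9 and 5.8.3]{GHK}). The only other result we quote is the standard transfer principle (\cite[Section 3.4]{GHK}, in particular Theorem 3.4.10).

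\medskip
\begin{proposition} \label{2.1}
For $H$ and $G$ as in Theorem \ref{1.1} we have $\mathcal L (H) = \mathcal L (G)$, $\daleth (H) = \daleth (G)$, and $\mathsf c (H) = \mathsf c (G)$.
\end{proposition}

\medskip
\section{On products of two atoms having extremal sets of lengths} \label{3}
\medskip

Throughout this section $G$ is a finite abelian group with $|G| \ge 3$, and $D = \mathsf D (G)$.

Let $U, V \in \mathcal A (G)$, and let $UV = W_1 \cdot \ldots \cdot W_l$ be a factorization with $l \ge 3$. Distribute the terms in any way such that
\begin{equation} \label{split}
W_i = U_iV_i \,, \qquad U = U_1 \cdot \ldots \cdot U_l \,, \qquad V = V_1 \cdot \ldots \cdot V_l \,.
\end{equation}
Then \emph{all $U_i$ and $V_i$ are nontrivial} (compare the proof of \cite[Lemma 3.6]{GGS}). Indeed, if $V_i=1$, say, then $W_i = U$, and the atom $V$ is a product of $l-1 \ge 2$ atoms. Consequently $l \le \min \{|U|, |V|\}$, and so $\daleth (G) \le D$.

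\medskip
\begin{lemma}[{\cite[Lemma 3.2, Proposition 4.1, and Theorem 4.2]{GGS}}] \label{3.1}
~
\begin{enumerate}
\item $\daleth (G) \le \mathsf c (G) \le \max \{ \lfloor D/2 \rfloor + 1, \, \daleth (G) \} \le D$.

\smallskip
\item If $\exp (G) \ge 3$, then $\daleth (G) \ge \exp (G)$. If $G \cong C_2^{r-1} \oplus C_{2m}$ with $r \ge 2$ and $m \ge 1$, then $\daleth (G) \ge r+m$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. A chain from a factorization of length two to a longer one contains a step from length two to some length $l \ge 3$. The two factorizations in this step share no atom, so their distance is $l$. This gives the first inequality, and the third is clear.

Let $N$ be the maximum in the statement, and write $z \sim z'$ if $z$ and $z'$ are joined by an $N$-chain. We show by induction on $|A|$ that all factorizations of $A \in \mathcal B (G)$ are equivalent. The induction hypothesis covers any two factorizations sharing an atom. Hence $z \sim z'$ whenever $z$ contains an atom $P$ and $z'$ contains an atom $Q$ with $PQ \t A$.

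Let $z = P_1 \cdot \ldots \cdot P_p$ and $z' = Q_1 \cdot \ldots \cdot Q_q$ be factorizations of $A$ with $3 \le p \le q$. To show that $z \sim z'$ we may suppose that $q > N$. Choose sequences $T_{i,j}$ with $P_i = \prod_j T_{i,j}$ and $Q_j = \prod_i T_{i,j}$. If some $T_{i,j}$ is trivial, then $P_iQ_j \t A$ and we are done. Otherwise $\prod_{i,j \ge 2} T_{i,j}$ has length at least $2N \ge D$, so it is divisible by an atom $W$. Then $P_1W$ and $Q_1W$ divide $A$, and both $z$ and $z'$ are equivalent to any factorization containing $W$.

Finally, factorizations of length at most two have distance at most $2 \le N$ from each other. If $A$ has a factorization of length two and also a longer one, then it has one with length in $[3, \daleth (G)]$, and this lies within distance $N$ of those of length two.

\smallskip
2. In the first case let $U = e^{\exp (G)}$ with $\ord (e) = \exp (G)$. In the second case take a basis $(e_1, \ldots, e_{r-1}, e)$ with $\ord (e_i)=2$ and $\ord (e)=2m$, and let
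\[
U = e^m e_1 \cdot \ldots \cdot e_{r-1} (me + e_1 + \ldots + e_{r-1}) \,.
\]
In both cases $U$ is an atom with $|U| \ge 3$ whose terms other than $e$ have order two. So an atom dividing $U(-U)$ either has the form $g(-g)$ or divides one of $U$ and $-U$. Hence $\mathsf L \big( U(-U) \big) = \{2, |U|\}$.
\end{proof}

\smallskip
For $k \ge 3$, we call a pair $(U,V)$ of atoms a \emph{$k$-pair} if $k = \min \big( \mathsf L (UV) \setminus \{2\} \big)$ and no factorization of $UV$ of length two contains an atom shorter than $V$. If $k = \daleth (G) \ge 3$, then a $k$-pair exists. Every $k$-pair satisfies
\[
k \le |V| \le |U| \le D \,.
\]
In particular, neither $U$ nor $V$ has a subsequence of the form $0$ or $g(-g)$.

\medskip
\begin{lemma} \label{3.2}
Let $(U,V)$ be a $k$-pair, and let $R \t V$ and $S \t U$. If $RS$ is an atom with $|RS| < |V|$, then $1 \le |R| \le |V|-k+1$ and $|S| \ge 1$.
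\end{lemma}

\begin{proof}
The nontrivial zero-sum sequence $(US^{-1})(VR^{-1})$ is not an atom, because $RS$ is shorter than $V$. Factoring it, we obtain a decomposition \eqref{split} with $U_1=S$, $V_1=R$, and $l \ge 3$. Then $l \ge k$, and since all $U_i$ and $V_i$ are nontrivial, $|V|-|R| \ge l-1 \ge k-1$.
\end{proof}

\smallskip
If $k \ge D-1$, then $|V|$ is $D$ or $D-1$. The next two propositions deal with these two values.

\medskip
\begin{proposition} \label{3.3}
Let $(U,V)$ be a $k$-pair with $k \ge D-1$ and $|V|=D$. Suppose that $G$ is not cyclic and that there is a $g \in \supp (V)$ with $-g \in \supp (U)$ and $2g \ne 0$. Then $k = D-1$ and $\langle g \rangle$ has index two in $G$.
\end{proposition}

\begin{proof}
Since $|U|=|V|$, the hypotheses are preserved when $(U,V,g)$ is replaced by $(V,U,-g)$. We put
\[
E = \{ x \in G \mid -x \in \supp (U) \setminus \supp (V) \} \,,
\]
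note that $g \in E$, and prove two assertions. The first is standard (see \cite[Proposition 5.1.4]{GHK}).

\begin{enumerate}
\item[{\bf A1.}\,] For all $x \in G$ and $h \in \supp (V)$ there is an $R \t V$ with $h \t R$ and $\sigma (R)=x$. In particular, $\supp (V)$ generates $G$.

\item[{\bf A2.}\,] If $R \t V$ and $\sigma (R) \in E$, then $|R| \le D-k+1 \le 2$.
\end{enumerate}

\smallskip
{\it Proof of \,{\bf A1}}.\, The sequence $Vh^{-1}$ is zero-sum free, whereas $Vh^{-1}x$ is not, by {\bf D1}. So some $A \t Vh^{-1}$ has sum $-x$, and we take $R = VA^{-1}$.

\smallskip
{\it Proof of \,{\bf A2}}.\, Let $x = \sigma (R)$. The sequence $VR^{-1}$ has sum $-x \notin \supp (V) \cup \{0\}$, so it has at least two terms. Thus $R(-x)$ is an atom shorter than $V$, and Lemma \ref{3.2} applies.

\smallskip
As $G$ is not cyclic, there is an $h \in \supp (V) \setminus \{g\}$. For this $h$ and $x=g$, the sequence $R$ of {\bf A1} has at least two terms, so {\bf A2} gives $k=D-1$. In the same way, {\bf A1} and {\bf A2} give
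\begin{equation} \label{reflect}
h(x-h) \t V \qquad \text{for all } x \in E \text{ and all } h \in \supp (V) \setminus \{x\} \,.
\end{equation}

\smallskip
\noindent
CASE 1:\, $\supp (U) \setminus \{-g\} = \supp (V) \setminus \{g\}$.

Let $h$ lie in this nonempty set. By \eqref{reflect}, so does $g-h$. If $h \ne g-h$, then $(-g)h(g-h)$ is a zero-sum subsequence of $U$, which is impossible because $|U| = k+1 \ge 4$. Hence $2h=g$. By symmetry $2h=-g$, contrary to $2g \ne 0$.

\smallskip
\noindent
CASE 2:\, $\supp (U) \setminus \{-g\} \ne \supp (V) \setminus \{g\}$.

Since $g \notin \supp (U)$ and $-g \notin \supp (V)$, we may suppose by symmetry that $E$ contains an element $x \ne g$. Then $y = x-g$ lies in $\supp (V)$ by \eqref{reflect}. Let $h \in \supp (V) \setminus \{g\}$. The sequence $h(g-h)$ divides $V$ by \eqref{reflect}, but $yh(g-h)$, which has sum $x$, does not divide $V$ by {\bf A2}. So $y \in \{h, g-h\}$, and we have shown that
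\[
\supp (V) \subset \{g, \, y, \, g-y\} \,.
\]
Thus $G = \langle g, y \rangle$, and $g \notin \langle y \rangle$ because $G$ is not cyclic. In particular $y \ne g$, so $g-y \in \supp (V)$ by \eqref{reflect}. If $2y \ne 0$, then $g-y \ne x$, and \eqref{reflect} shows that $2y = x-(g-y)$ lies in $\{g, y, g-y\}$. This forces $g \in \{2y, 3y\}$, a contradiction. Hence $2y=0$, and $\langle g \rangle$ has index two.
\end{proof}

\medskip
\begin{proposition} \label{3.4}
Let $(U,V)$ be a $k$-pair with $k = |V| = D-1$. Then $k \le \max \{ \exp (G), \, \mathsf r_2 (G)+3 \}$.
\end{proposition}

\begin{proof}
Put $n = \exp (G)$ and $s = \mathsf r_2 (G)$, and assume that $k > n$ and $k > s+3$. Consider a decomposition \eqref{split} with $l=k$. Every $V_i$ has length one, and since $|U| \le k+1$, at most one $U_i$ is longer. Hence
\[
V = Xv \,, \quad \text{where } v \in G, \quad |X| = k-1, \quad \text{and} \quad (-X) \t U \,.
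\]
Note that $X$ is zero-sum free. We prove three assertions.

\begin{enumerate}
\item[{\bf A1.}\,] Let $R \t V$ and $S \t U$ with $\sigma (RS)=0$ and $|RS|<k$. Then $|R| \le |S|$, and every term of $R$ is the sum of a nontrivial subsequence of $-S$.

\item[{\bf A2.}\,] There is a subsequence $ab$ of $X$ such that $2a$, $2b$, and $2(a+b)$ are all non-zero.

\item[{\bf A3.}\,] For such $a$ and $b$ we have $\supp (V) \subset \{a, \, b, \, a+b\}$.
\end{enumerate}

\smallskip
{\it Proof of \,{\bf A1}}.\, Factor $RS$ into atoms $R_iS_i$ with $R = \prod R_i$ and $S = \prod S_i$. By Lemma \ref{3.2}, $|R_i| = 1 \le |S_i|$ for every $i$.

\smallskip
{\it Proof of \,{\bf A2}}.\, Let $Y$ be the subsequence of $X$ formed by all terms $g$ with $2g \ne 0$. By {\bf D2}, $|Y| \ge k-1-s \ge 3$. If the assertion fails, then every subsequence $abc$ of $Y$ satisfies $2a = -2c = 2b = -2a$. So all terms of $Y$ have the same double, and it has order two. The group $K = \langle \supp (X) \rangle$ therefore satisfies $|2K|=2$, which means that $K \cong C_2^{t-1} \oplus C_4$ with $1 \le t \le s$. As $V \in \mathcal A (K)$, {\bf D3} gives $k \le \mathsf D (K) = t+3 \le s+3$, a contradiction.

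\smallskip
{\it Proof of \,{\bf A3}}.\, Let $h \in \supp (V) \setminus \{a,b\}$. Then $V' = Vh^{-1}$ is zero-sum free and $ab \t V'$. The sequence $V'ab$ has length $D$, so it has a nontrivial zero-sum subsequence $T$. Write $T = AB$ with $A = \gcd (T, V')$; then $B \ne 1$ and $B \t ab$. Each element of $\supp (B)$ occurs in $A$ as often as in $V'$, and since $B \t V'$, it follows that $B \t A$. Moreover $\sigma (A) = - \sigma (B) \ne \sigma (B)$ by the choice of $a$ and $b$, so $|A| > |B|$. Therefore {\bf A1} applies to $R = VA^{-1}$ and $S = -B$. Since $h \t R$, it yields $h = a+b$.

\smallskip
If $a+b$ were a term of $X$, then $R = ab$ and the one-term sequence $S = -(a+b)$ would violate {\bf A1}, because $k>3$. So $\supp (X) \subset \{a,b\}$, while $|X| \ge n$. If no multiplicity in $X$ exceeds $n/2$, then $X = a^{n/2}b^{n/2}$ and $2v = -n(a+b) = 0$, contrary to {\bf A2} and {\bf A3}. Hence $g^m \t X$ for some $g$ and some $m > n/2$, and $m<n$ since $X$ is zero-sum free. Now {\bf A1} applies to $R = Vg^{-m}$ and $S = (-g)^{n-m}$. It gives $k-m \le n-m$, contrary to $k>n$.
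\end{proof}

\medskip
\section{Proof of the Main Results} \label{4}
\medskip

\begin{proof}[Proof of Theorem \ref{1.1} and of Theorem A]
By Proposition \ref{2.1} we may work with $\daleth (G)$ and $\mathsf c (G)$. Let $G \cong C_{n_1} \oplus \ldots \oplus C_{n_r}$ with $1 < n_1 \t \ldots \t n_r$, and put $D = \mathsf D (G)$ and $s = \mathsf r_2 (G)$.

If $G$ is cyclic or an elementary $2$-group, then Lemma \ref{3.1} and {\bf D3} give $\daleth (G) = \mathsf c (G) = D$, and none of (a), (b), (c) holds. From now on let $r \ge 2$ and $n_r \ge 3$. By {\bf D3} we have $D \ge 5$ and
\begin{equation} \label{lower}
D-1 \ \ge \ \sum_{i=1}^r (n_i-1) \ = \ s + 2 \sum_{i=1}^r \Big\lfloor \frac{n_i-1}{2} \Big\rfloor \ > \ s \,.
\end{equation}

We first show that $\daleth (G) \le D-1$. Otherwise there is a $D$-pair $(U,V)$, and \eqref{split} with $l=D$ gives $|V|=D$ and $U=-V$. By {\bf D2} and \eqref{lower}, $V$ has a term $g$ with $2g \ne 0$. This contradicts Proposition \ref{3.3}.

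Since $\lfloor D/2 \rfloor + 1 < D-1$, Lemma \ref{3.1}.1 now shows that $\mathsf c (G) \le D-1$, with equality if and only if $\daleth (G) = D-1$. This proves Theorem A and the equivalence of (a) and (b).

\smallskip
(c)\, $\Rightarrow$\, (b) \ By {\bf D3}, $\mathsf D (C_2^{r-1} \oplus C_4) = r+3$ and $\mathsf D (C_2 \oplus C_{2n}) = 2n+1$. So Lemma \ref{3.1}.2 gives $\daleth (G) \ge D-1$.

\smallskip
(b)\, $\Rightarrow$\, (c) \ Let $(U,V)$ be a $k$-pair with $k = D-1$. If $k \le s+3$, then \eqref{lower} gives $\sum_i \lfloor (n_i-1)/2 \rfloor \le 1$, whence $n_1 = \ldots = n_{r-1} = 2$ and $n_r=4$. So let $k > s+3$. We show that $r=2$ and $n_1=2$.

If $|V| = D-1$, then \eqref{lower} and Proposition \ref{3.4} give $\sum_i (n_i-1) \le k \le n_r$, and the claim follows.

If $|V|=D$, then $|UV| = 2k+2$. So in a decomposition \eqref{split} with $l=k$, there are $k-2$ atoms $W_i$ of length two. The product of their parts $V_i$ is zero-sum free of length $k-2>s$, so by {\bf D2} it has a term $g$ with $2g \ne 0$. Since $-g \in \supp (U)$, Proposition \ref{3.3} shows that $G$ has a cyclic subgroup of index two, and the claim follows again.
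\end{proof}

\medskip
\begin{proof}[Proof of Corollary \ref{1.2}]
Put $D = \mathsf D (G')$. We have $\daleth (G) = \daleth (G') = D-1 \ge 4$. The bound following \eqref{split} is valid over any abelian group. It shows that $|G| \ge 3$ and, together with the products $U(-U)$, that
\[
\mathsf D (G) = \sup \{ \max L \mid 2 \in L \in \mathcal L (G) \} = D \,.
\]
Over an infinite group every zero-sum free sequence can be extended, so $G$ is finite. By Theorem \ref{1.1}, $G$ belongs to the list in (c). Each of the two families in this list has at most one member with Davenport constant $D$. As in \cite{GZ}, it remains to see that a group in the list has the set of lengths $\{2, D-1, D\}$ if and only if it has the form $C_2 \oplus C_{2n}$.

If $\mathsf L (UV) = \{2, D-1, D\}$ for atoms $U$ and $V$, then $|V|=D$ and $U=-V$. By {\bf D2} and \eqref{lower}, $V$ has a term $g$ with $2g \ne 0$, so Proposition \ref{3.3} provides a cyclic subgroup of index two.

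Conversely, let $(e_1,e_2)$ be a basis of $C_2 \oplus C_{2n}$ with $\ord (e_1)=2$, and put $U = e_1e_2^{2n-1}(e_1+e_2)$ and $W = e_1(-e_2)(e_1+e_2)$. An atom of length greater than two dividing $U(-U)$ contains $e_1$ once, exactly one of $\pm (e_1+e_2)$, and copies of only one of $\pm e_2$. So it is one of $\pm U$ and $\pm W$. The factorizations of $U(-U)$ are therefore $U \cdot (-U)$, $\,W \cdot (-W) \cdot \big( e_2(-e_2) \big)^{2n-2}$, and the one into atoms of length two. Their lengths are $2$, $2n$, and $2n+1$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{GGS}
A.~Geroldinger, D.~J.~Grynkiewicz, and W.~A.~Schmid, \emph{The catenary degree of Krull monoids I}, J. Th\'eor. Nombres Bordeaux \textbf{23} (2011), 137--169.

\bibitem{GHK}
A.~Geroldinger and F.~Halter-Koch, \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}, Pure and Applied Mathematics, vol. 278, Chapman \& Hall/CRC, 2006.

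\bibitem{GLY}
A.~Geroldinger, C.~Lin, and W.~Yang, \emph{On the arithmetic of Krull monoids with small class groups}, preprint (2026), arXiv:2612.09651.

\bibitem{GZ}
A.~Geroldinger and Q.~Zhong, \emph{The catenary degree of Krull monoids II}, J. Aust. Math. Soc. \textbf{98} (2015), 324--354; arXiv:1407.0548.

\bibitem{Ol}
J.~E.~Olson, \emph{A combinatorial problem on finite Abelian groups I, II}, J. Number Theory \textbf{1} (1969), 8--10 and 195--199.

\end{thebibliography}

\end{document}
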